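\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DF}{\mathsf{DF}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
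\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Hodge-filtered de Rham cohomology can vary arbitrarily\\ over a projective base in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the complex numbers, Hodge theory imposes strong conditions on the cohomology of a smooth projective family with projective base. We show that in characteristic $p$ the direct summands of this cohomology obey only two conditions: Griffiths transversality and nilpotence of the $p$-curvature. More precisely, on any smooth projective variety, every coherent graded module with an integrable $t$-connection which has nilpotent $p$-curvature at $t=1$ is, up to a twist, a direct summand of the Hodge-filtered de Rham cohomology of a smooth projective family. The module may have $t$-torsion. Thus we can prescribe summands of the Gauss--Manin connection with its Hodge filtration, and also of the images of the Hodge-to-de Rham differentials with their Kodaira--Spencer fields.
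\end{abstract}

\section{Introduction}

\subsection{Complex geometry background}
A smooth projective morphism $f\colon X\to S$ of smooth varieties has a relative Hodge-to-de Rham spectral sequence
\begin{equation}\label{ss}
E_1^{i,j}=R^jf_*\Omega^i_{X/S}\Longrightarrow R^{i+j}f_*\Omega^\bullet_{X/S}.
\end{equation}
Its abutment carries the Gauss--Manin connection, and its pages carry the Kodaira--Spencer Higgs field.

\begin{theorem}[Deligne \cite{Del68,Del71}; Griffiths \cite{Gri70}; Simpson \cite{Sim92}]\label{complex}
Suppose that $S$ is projective over $\mathbb C$. Then the terms of \eqref{ss} are vector bundles and its differentials vanish. The Gauss--Manin connection is semisimple, and the Higgs bundle $\bigoplus_{i+j=n}E_1^{i,j}$ is polystable with vanishing rational Chern classes.
\end{theorem}

It is a basic open problem to decide which filtered connections occur as direct summands of such cohomology. Simpson conjectured that the rigid ones do, at least over a dense open subset of $S$ \cite{Sim92}.

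\subsection{Background and results in positive characteristic}
Let $k$ be a perfect field of characteristic $p>0$. Griffiths transversality holds over $k$, and Katz found a second general constraint.

\begin{theorem}[{\cite[Theorem 5.10]{Kat70}}]\label{katz}
For a smooth projective morphism $f\colon X\to S$ of smooth $k$-schemes, the Gauss--Manin connection on $R^nf_*\Omega^\bullet_{X/S}$ has nilpotent $p$-curvature.
\end{theorem}

Parts of Theorem~\ref{complex} survive for families which lift modulo $p^2$, when $p$ is large enough; see \cite{OV07,Lan22}. Without such hypotheses there are counterexamples.

\begin{example}
\begin{enumerate}
\item[(1)] Moret-Bailly \cite{MB81} found an abelian scheme over $\PP^1$ with Hodge bundle $\cO(p)\oplus\cO(-1)$. For versions over $\PP^n$, see \cite{RS20}.
\item[(2)] Kothari \cite{Kot24} showed that Hodge and de Rham cohomology can have arbitrarily large jumps in families.
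\item[(3)] Over a point, Cheng \cite{Che26} answered a question of Petrov by producing non-zero differentials on every page of \eqref{ss}, in every position not trivially excluded. He obtains them from classifying stacks of finite unipotent group schemes, using the approximation theorem of Antieau--Bhatt--Mathew \cite{ABM21}.
\end{enumerate}
\end{example}

These examples leave the following question open.

\begin{question}\label{question}
Let $S$ be a smooth projective variety over $k$. Which objects occur as direct summands of the Hodge-filtered de Rham cohomology of smooth projective families over $S$?
\end{question}

Since \eqref{ss} need not degenerate, the right objects are more general than filtered connections.

\begin{definition}
A \emph{Rees module} on a smooth variety $W$ is a graded quasi-coherent $\cO_W[t]$-module $E=\bigoplus_{j\in\mathbb Z}\Fil^jE$, with $\deg t=-1$, together with a $k[t]$-linear map $\nabla\colon E\to\Omega^1_W\otimes E$ of degree $-1$ such that
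\[
\nabla(fe)=f\nabla e+df\otimes te,\qquad \nabla^2=0.
\]
It is \emph{coherent} if it is locally finitely generated over $\cO_W[t]$. It is \emph{nilpotent} if the connection $E_\infty=E/(t-1)E$ has nilpotent $p$-curvature. Its twists are given by $\Fil^j(E\{c\})=\Fil^{j+c}E$.
\end{definition}

Rees modules without $t$-torsion are connections with a Griffiths transverse filtration. Those killed by $t$ are graded Higgs sheaves. A smooth projective family gives the coherent Rees modules
\[
\cH^n(X/S)=\bigoplus_{j\in\mathbb Z}R^nf_*\Omega^{\geq j}_{X/S},
\]
whose $t$-torsion records the differentials of \eqref{ss}. We answer Question~\ref{question} completely, up to twist.

\begin{theorem}[Main result, proved in \S\ref{proofmain}]\label{main}
Let $S$ be a smooth projective variety over $k$, and let $E$ be a coherent Rees module on $S$. The following are equivalent.
\begin{enumerate}
\item[(1)] $E$ is nilpotent.
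\item[(2)] There are a smooth projective morphism $X\to S$ and integers $n,c$ such that $E\{-c\}$ is a direct summand of $\cH^n(X/S)$.
\end{enumerate}
\end{theorem}

The family is smooth over all of $S$. There is no restriction on $p$, on $\dim S$, on the length of the filtration or on the exponent of nilpotence, and $S$ need not lift modulo $p^2$. In classical language we obtain the following.

\begin{corollary}\label{cor}
Let $S$ be a smooth projective variety over $k$.
\begin{enumerate}
\item[(1)] Let $(V,\nabla)$ be a coherent sheaf with an integrable connection of nilpotent $p$-curvature, and let $\Fil^\bullet$ be any finite Griffiths transverse filtration. Up to a shift of the filtration, $(V,\nabla,\Fil^\bullet)$ is a direct summand of a Gauss--Manin connection on $S$ with its Hodge filtration.
\item[(2)] Let $r\geq1$, and let $E$ be a coherent Rees module which is killed by $t^r$ and flat over $k[t]/(t^r)$. Up to a shift of the grading, the Higgs sheaf $E/tE$ is a direct summand of the image of $d_r$ in \eqref{ss} for some smooth projective family over $S$.
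\end{enumerate}
In particular, every coherent graded Higgs sheaf occurs in (2) for $r=1$. The Frobenius pullback of any coherent sheaf, with zero Higgs field, occurs for every $r$.
\end{corollary}

\begin{remark}
An irreducible rigid connection with torsion determinant on a smooth projective complex variety carries a Hodge filtration \cite{Sim92}. By \cite{EG20}, it has a model whose reductions have nilpotent $p$-curvature. Corollary~\ref{cor}(1) shows that these reductions, with their filtrations, come from geometry. The families depend on the prime, so this does not imply anything in characteristic zero.
\end{remark}

\begin{remark}
We do not control the complementary summand, and the degree $n$ is large. For $S=\Spec k$ we therefore recover the existence of a non-zero $d_r$ for every $r$, but not the control of its position obtained in \cite{Che26}. If $k$ is not algebraically closed, we allow the fibers to be geometrically disconnected.
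\end{remark}

\subsection{Overview of the proof}
As in \cite{ABM21,Che26}, we extract cohomology from classifying stacks by torus weights and then approximate the stacks. Over a projective base there are two new difficulties. Bertini's theorem does not produce families which are smooth everywhere. Moreover, the commutative group schemes we can approximate directly give only connections with zero $p$-curvature and a two-step filtration. We call such Rees modules \emph{elementary}.

In \S\ref{sec2} we approximate the classifying stacks attached to elementary modules by everywhere smooth families, using Moret-Bailly's quotients of abelian varieties. In \S\ref{sec3} we show that any coherent Rees module on $S$ can be recovered from a complex of elementary modules on a smooth projective variety mapping to $S$. That map is not smooth. In \S\ref{sec4} we enlarge the variety until the non-smooth locus has high codimension, remove this locus and compactify again. Nilpotence is used only in the last step: it bounds the Tor-amplitude of the coefficients independently of the codimension.

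\subsection{The idea in local coordinates}
\begin{example}
Let $(V,\nabla)$ be a connection on the $s$-line. Pull it back along
\[
s=y^p+z^pv .
\]
Since $ds=z^pdv$, the sections $e-z^pv\nabla_{\partial_s}e$ are horizontal modulo $z^{2p}$. So modulo $z^{2p}$ the connection descends along Frobenius, whatever its $p$-curvature was. The additive group acts by $(y,v)\mapsto(y-zw,v+w^p)$ and fixes $s$. On the descended sheaf it acts through $1-zw\nabla_{\partial_s}$. Thus $\nabla$ has been traded for a group action on a coherent sheaf.
\end{example}

\begin{example}
Let $h$ be any function on a smooth variety. The function
\[
s=h+x_1^pv_1+\dots+x_N^pv_N
\]
is smooth away from $\{x=0\}$, which has codimension $N$. It agrees with $h$ on the Frobenius neighborhood of this locus. It is invariant under the action of $\mathbb G_m$ with weight $1$ on the $x_i$ and weight $-p$ on the $v_i$. After removing $\{x=0\}$ and dividing by $\mathbb G_m$, the $x_i$ become coordinates on a projective space, so the removal does not obstruct properness.
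\end{example}

\section*{Notation and conventions}
\begin{enumerate}
\item Until the last step of the proof, $k$ is algebraically closed. Varieties are quasi-projective. We write $F$ for the absolute Frobenius.
\item Indexing is cohomological. Functors between derived categories are derived. Tor-amplitude is taken over the structure sheaf unless we say otherwise.
\item A connection $V$ is regarded as a Rees module with $\Fil^j=V$ for $j\leq0$ and $\Fil^j=0$ for $j>0$. This applies to $F^*\cG$ with its canonical connection, for a quasi-coherent sheaf $\cG$.
\item We write $\delta_a\cG$ for $\cG$ placed in degree $a$, with $t=0$ and $\nabla=0$.
\item A Rees module is \emph{normalized} if $\Fil^j=0$ for $j\gg0$ and $t\colon\Fil^{j+1}\to\Fil^j$ is bijective for $j\leq0$. Every coherent Rees module has a normalized twist. A Rees module is \emph{geometric} if it satisfies condition (2) of Theorem~\ref{main}.
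\end{enumerate}

\section*{Preliminaries on Rees modules}
Rees modules on $W$ are the graded quasi-coherent modules over the Rees algebra $\mathcal D_W$ of crystalline differential operators. Let $\DF(W)$ be their derived $\infty$-category, with its standard $t$-structure. We use the usual formalism of filtered $\mathcal D$-modules (cf.\ \cite{Lau83}), which rests on the Spencer resolution and is valid in any characteristic.

For $K\in\DF(W)$, put $\gr^jK=\cofib(t\colon\Fil^{j+1}K\to\Fil^jK)$ and
\[
\Fil^j\dR(K)=[\Fil^jK\to\Omega^1_W\otimes\Fil^{j-1}K\to\Omega^2_W\otimes\Fil^{j-2}K\to\cdots].
\]
For a bounded complex $\cG$ of coherent sheaves, the Spencer resolution gives adjunctions
\begin{align}
\RHom(F^*\cG,K)&\simeq\RHom_{\cO}\bigl(\cG,F_*\Fil^0\dR(K)\bigr),\label{adj1}\\
\RHom(\delta_a\cG,K)&\simeq\RHom_{\cO}\bigl(\cG,\gr^{a-1}\dR(K)\bigr)[-1].\label{adj2}
\end{align}
The shift in \eqref{adj2} comes from $\delta_a\cO=\cofib(\cO\{1-a\}\to\cO\{-a\})$.

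Any morphism $f$ of smooth varieties has a right $t$-exact pullback $f^*$, which commutes with the functors $F^*$ and $\delta_a$. If $f\colon X\to W$ is smooth, then $f^*$ has a left $t$-exact right adjoint $f_*$, given by relative de Rham cohomology. It satisfies base change and the projection formula, and $\cH^n(f_*\cO)=\cH^n(X/W)$. Up to a shift, a twist and the passage from right to left modules, $f_*\cO$ is represented functorially by the direct image of $\Omega^\bullet_{X/k}\otimes_{\cO_W}\mathcal D_W$. For a smooth stack over $W$, we define $f_*\cO$ by descent along a smooth atlas.

We will use the following d\'evissage.
\begin{itemize}
\item[$(*)$] A normalized nilpotent coherent Rees module $E$ is a finite successive extension of modules $F^*\cG$ and $\delta_a\cG$, with $\cG$ coherent and $a\geq1$.
\end{itemize}
Indeed, the submodule $\bigoplus_{j\leq0}\Fil^jE$ is $E_\infty$. By nilpotence and Cartier descent \cite[Theorem 5.1]{Kat70}, it is a successive extension of Frobenius pullbacks. The quotient is filtered by degree.

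\section{Elementary Rees modules and classifying stacks}\label{sec2}
In this section $W$ is a smooth variety.

\subsection{Elementary modules}
\begin{definition}
An $\cO_W$-linear map $\cN\to F^*\cU$ of quasi-coherent sheaves defines a Rees module with $\Fil^j=F^*\cU$ for $j\leq0$, $\Fil^1=\cN$ and $\Fil^j=0$ for $j\geq2$, where $\nabla$ is induced by the canonical connection. We call such a module \emph{elementary}, and call $\cU$ its \emph{underlying sheaf}. It is an \emph{elementary bundle} if $\cU$ is a vector bundle and $\cN$ is a subbundle of $F^*\cU$.

Let $\El(W)$ be the abelian category of coherent elementary modules. An object of $\mathsf D^b(\El(W))$ has \emph{amplitude $b$} if both $\cN$ and $\cU$ have Tor-amplitude in $[-b,b]$.
\end{definition}

We use the exact functor $\mathsf D^b(\El(W))\to\DF(W)$ without naming it. It is not fully faithful.

On quasi-coherent sheaves, $F^*$ has the exact left adjoint $F_!\cG=F_*(\cG\otimes\omega_W^{1-p})$. If $\cG$ is a vector bundle, then $F_!\cG=(F_*\cG^\vee)^\vee$, and the unit $\cG\to F^*F_!\cG$ is the inclusion of a subbundle.

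\begin{lemma}\label{resolve}
Let $Q$ be a bounded complex in $\El(W)$ in degrees $\geq-b$. Any morphism in $\mathsf D^b(\El(W))$ from an object of amplitude $b$ to $Q$ is represented by a chain map $P\to Q$, where $P$ is a complex of elementary bundles in degrees $[-b-1,b]$. In particular, $Q$ has a bounded resolution by elementary bundles.
\end{lemma}
\begin{proof}
Given $(\cN\to F^*\cU)$, choose vector bundles $\cN_1$ and $\cU_1$ surjecting onto $\cN$ and $\cU$. Then the elementary bundle $(0\subset F^*\cU_1)\oplus(\cN_1\subset F^*F_!\cN_1)$ surjects onto it. Hence the morphism is represented by a chain map from a complex of elementary bundles in degrees $\leq b$. For this complex, $\cN$, $\cU$ and $F^*\cU/\cN$ have Tor-amplitude $\geq-b-1$. So its canonical truncation $\tau_{\geq-b-1}$ consists of elementary bundles.
\end{proof}

\begin{construction}\label{M}
Let $E=(\cN\subset F^*\cU)$ be an elementary bundle, and let $\mathbb V=\Spec\Sym\cU$. Let $G=G(E)$ be the subgroup scheme of the second Frobenius kernel of $\mathbb V$ cut out by $\cN\subset F^*\cU\subset\Sym^p\cU$. After pullback along $F\colon W\to W$, it is Zariski locally a product of copies of $\alpha_p$ and $\alpha_{p^2}$ in linear coordinates. In particular it is finite and flat.

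Let $\pi\colon BG\to W$ be its classifying stack. The smooth atlas $\mathbb V/G\to BG$ has \v Cech nerve $(\mathbb V/G)\times_W\mathbb V^\bullet$. The scalar action of $\mathbb G_m$ grades the de Rham complexes of this nerve, with $\cU$ in weight $1$. Thus $\pi_*\cO\in\DF(W)$ is the direct sum of its weight components. We write $M(E)$ for the component of weight $p$. It is functorial in $E$ and commutes with pullback.
\end{construction}

\begin{lemma}\label{cohM}
The cohomology sheaves of $M(E)$ are, naturally in $E$,
\[
\cH^1=E,\qquad \cH^2=F^*\cU,\qquad \cH^{p+a}=\delta_a\Phi_a(\cU)\quad(1\leq a\leq p),
\]
and zero otherwise. Here $\Phi_a$ is a homogeneous strict polynomial functor of degree $p$.
\end{lemma}
\begin{proof}
Suppose first that $W=\Spec k$. We use the K\"unneth formula and the spectral sequences of $B\alpha_p$ and $B\alpha_{p^2}$ computed in \cite[Propositions 4.10 and 4.12]{ABM21} and \cite[\S2.4]{Che26}. Each factor of $G$ contributes the following generators of weight at most $p$ to the $E_1$-page:
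\begin{itemize}
\item classes $\alpha\in E_1^{0,1}$ and $\omega\in E_1^{1,1}$ of weight $1$, with $d_1\alpha=\omega$;
\item a permanent cycle $\beta\in E_1^{0,2}$ of weight $p$, which equals $\alpha^2$ when $p=2$;
\item a permanent cycle of weight $p$, lying in $E_1^{1,0}$ for $\alpha_p$ and in $E_1^{0,1}$ for $\alpha_{p^2}$.
\end{itemize}
Modulo these permanent cycles, the weight $p$ part is the acyclic Koszul complex with terms $\Lambda^{p-a}\cU\otimes\Sym^a\cU$ in bidegree $(a,p)$. So $\cH^1$ and $\cH^2$ are free over $k[t]$ of rank $\dim\cU$. The generators of $\cH^1$ have degrees $0$ and $1$, and those of $\cH^2$ have degree $0$. Moreover, $\cH^{p+a}$ is $\delta_a$ of the space of boundaries in $E_1^{a,p}$.

For general $W$, flat base change along $F$ gives the corresponding description of the underlying $\cO_W[t]$-modules. The two Hodge sheaves of weight $1$ are both $\cU$. The weight $p$ part of the conjugate spectral sequence consists of their Frobenius pullbacks, and it degenerates by comparison of ranks. Hence $\cH^1_\infty$ and $\cH^2_\infty$ are both $F^*\cU$ as connections. The sheaf $\Fil^1\cH^1$ is the kernel of $F^*\cU\to\mathcal{H}om(G,\mathbb G_a)$, which is $\cN$.

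Finally, restriction to the first Frobenius kernel of $\mathbb V$ is an isomorphism on $\cH^{p+a}$, by the local description. That group scheme is associated with the frame bundle of $\cU$, and this identifies $\cH^{p+a}$ with $\delta_a$ of the functor $\Phi_a$ of Koszul boundaries.
\end{proof}

For a line bundle $L$, put
\[
M_L(E)=M(E\otimes F^*L)\otimes F^*L^{-1}.
\]
Since $\Phi_a$ has degree $p$, this object has the same cohomology sheaves as $M(E)$. In particular there is a natural map $E[-1]\to M_L(E)$.

\subsection{Approximation over a projective base}
Recall that a map $X\to X'$ of syntomic stacks is a \emph{Hodge $e$-equivalence} if, for every $i$, the cofiber of $R\Gamma(X',\Lambda^iL_{X'})\to R\Gamma(X,\Lambda^iL_X)$ lies in degrees $\geq e-i$.

\begin{theorem}[{\cite[\S5, proof of Theorem 1.2]{ABM21}}]\label{abm}
Let $G_0$ be a finite group scheme over $k$, and let $e\geq1$. There are a representation $V$ of $G_0$ and a $G_0$-stable complete intersection $T\subset\PP(V)$ of dimension $e$ on which $G_0$ acts freely, such that $T/G_0$ is smooth and projective. For each subgroup scheme $G_1\subset G_0$, the map $T/G_1\to[\PP(V)/G_1]$ is a Hodge $e$-equivalence.
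\end{theorem}

We combine this with the construction of \cite{MB81}.

\begin{proposition}\label{approx}
In Construction~\ref{M}, suppose that $\cU$ is globally generated. For every $e\geq 1$ there are a smooth projective morphism $f\colon X\to W$ and a map $K\to f_*\cO$ in $\DF(W)$, with cofiber in $\DF^{\geq e}$, such that $\pi_*\cO$ is a direct summand of $K$.
\end{proposition}
\begin{proof}
Generating sections of $\cU$ embed $G$ in a constant group scheme $G_0\times W$, with $G_0$ a power of $\alpha_{p^2}$. Embed $G_0$ in an abelian variety $J$ \cite[Th\'eor\`eme 3.1.1]{BBM82}. The abelian scheme $J'=(J\times W)/G$ is finite over $(J/G_0)\times W$, and $G_0$ acts on it by translation. Since $G\subset G_0\times W$, we have
\[
[J'/G_0]\simeq(J/G_0)\times BG .
\]
Take $T\subset\PP(V)$ from Theorem~\ref{abm}, and put
\[
X=(T\times J')/G_0,\qquad\mathcal X=[(\PP(V)\times J')/G_0].
\]
Then $X$ is smooth over $(T/G_0)\times W$ and finite over $(T/G_0)\times(J/G_0)\times W$. So it is smooth and projective over $W$. The unipotent group $G_0$ fixes a point of $\PP(V)$. Hence $BG$ is a retract of $\mathcal X$ over $W$. Let $K$ be the direct image of $\cO$ from $\mathcal X$.

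To estimate the cofiber $C$ of $K\to f_*\cO$, we may assume that $W$ is affine. The complex $R\Gamma(X,\Lambda^iL_{X/W})$ has a filtration with pieces
\[
R\Gamma\bigl(T/G_0,\ \Lambda^aL_{T/G_0}\otimes R\Gamma(J',\Omega^{i-a}_{J'/W})\bigr),\qquad 0\leq a\leq i.
\]
There is a compatible filtration for $\mathcal X$, with $[\PP(V)/G_0]$ in place of $T/G_0$. Each representation $H^j(J',\Omega^{i-a}_{J'/W})$ of $G_0$ has a finite filtration with trivial quotients, because the augmentation ideal of the group algebra is nilpotent. Theorem~\ref{abm} therefore shows that $\gr^iC$ lies in degrees $\geq e$ for all $i$. Since $\Fil^iC$ lies in degrees $\geq i-1$, descending induction on $i$ gives $C\in\DF^{\geq e}$.
\end{proof}

\begin{lemma}\label{negative}
Let $L_0$ be a globally generated line bundle on $W$, and put $L=L_0^p$. Then some twist and shift of $F^*L^{-1}$ is a direct summand of $f'_*\cO$ in $\DF(W)$, for a smooth projective morphism $f'\colon X'\to W$.
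\end{lemma}
\begin{proof}
Apply Construction~\ref{M} with $\cU=L_0$ and $\cN=F^*L_0$. For the moment forget $\nabla$, and work in the derived category of graded $\cO_W[t]$-modules. The group $G$ is the twist of $\alpha_p$ by the $\mathbb G_m$-torsor of $L_0$. Thus the weight $p$ part of $\pi_*\cO$ is $L\otimes_kC$, where $C$ is the corresponding complex for $B\alpha_p$. A complex of graded $k[t]$-modules is the sum of its shifted cohomology modules. So $L\{-1\}[-1]$ is a direct summand of $\pi_*\cO$.

Graded $\cO_W[t]$-modules have finite homological dimension. Hence, for large $e$ in Proposition~\ref{approx}, the retraction $K\to L\{-1\}[-1]$ extends to $f_*\cO$. Let $n$ be the relative dimension of $f$. The cup product and the trace give $f_*\cO\simeq(f_*\cO)^\vee\{-n\}[-2n]$; this is checked on graded pieces, where it is Serre duality. So $L^{-1}\{1-n\}[1-2n]$ is a summand of $f_*\cO$.

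Let $f'$ be the base change of $f$ along $F\colon W\to W$. Since $dF=0$, the functor $F^*$ on $\DF(W)$ factors through the functor forgetting $\nabla$. The summand just found therefore gives a summand of $f'_*\cO=F^*f_*\cO$ in $\DF(W)$.
\end{proof}

\begin{proposition}\label{geometric}
Let $g\colon W\to S$ be a smooth morphism of smooth projective varieties, and let $E$ be an elementary bundle on $W$. There is a line bundle $L$ on $W$ such that $\cH^n(g_*M_L(E))$ is geometric for every $n$.
\end{proposition}
\begin{proof}
Choose $L=L_0^p$ with $L_0$ and $\cU\otimes L$ globally generated. Apply Proposition~\ref{approx} to $E\otimes F^*L$, and take $f'$ from Lemma~\ref{negative}. A twist and shift of $M_L(E)$, independent of $e$, is a summand of $K\otimes f'_*\cO$. The complex $f'_*\cO$ has Tor-amplitude $\geq0$ over $\cO_W[t]$. So the map from $K\otimes f'_*\cO$ to $f_*\cO\otimes f'_*\cO$ has cofiber in $\DF^{\geq e}$. Apply $g_*$ and take $e$ large. The family $X\times_WX'\to S$ then has the required summand.
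\end{proof}

\subsection{Complexes of elementary bundles}
We turn a complex into a single bundle by means of Koszul syzygies, following an idea of Horrocks \cite{Hor64}.

\begin{construction}\label{K}
Fix $\nu\geq1$, put $\PP=\PP^{2\nu+2}$, and fix a line bundle $L$ on $W\times\PP$. Let $\pr\colon W\times\PP\to W$ be the projection. Let $\mathrm{Kos}$ be the exact Koszul complex on $\PP$, with $\cO$ in degree $0$ and a sum of copies of $\cO(-j)$ in degree $-j$.

Let $P$ be a complex of elementary bundles on $W$ in degrees $[-\nu,\nu]$. Let $C$ be the stupid truncation in degrees $\geq-2\nu$ of the total complex of $P\boxtimes F^*\mathrm{Kos}$. The total complex is bounded and exact, so $C\simeq P^\natural[2\nu]$ for an elementary bundle $P^\natural$. Also $P\boxtimes\cO$ is a subcomplex of $C$. We define
\[
K(P)=\pr_*M_L(P^\natural)[2\nu+1],\qquad
\iota\colon P\to\pr_*(P\boxtimes\cO)\to\pr_*P^\natural[2\nu]\to K(P).
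\]
Both are functorial for chain maps and commute with pullback.
\end{construction}

We do not claim that $\iota$ splits. The following estimate will be enough.

\begin{proposition}\label{cofiber}
Let $\cU^\bullet$ be the underlying complex of $P$. The cofiber of $\iota$ is a finite successive extension of objects of the following kinds:
\begin{enumerate}
\item[(1)] $P\{a\}[-i]$ or $F^*\cU^\bullet\{a\}[-i]$, with $i\geq1$;
\item[(2)] objects of Tor-amplitude $\geq1$ over $\cO_W$.
\end{enumerate}
In particular, if $P$ lies in degrees $\geq-b$ with $b\geq0$, then $K(P)$ has Tor-amplitude $\geq-b$, for every choice of $\nu$ and $L$.
\end{proposition}
\begin{proof}
We use two facts about $\PP$. First, $\pr_*\pr^*K'=\bigoplus_iK'\{-i\}[-2i]$. Second, for $j>0$ the sheaves $\Omega^i_\PP(-j)$ have cohomology only in degree $2\nu+2$. We treat the cohomology sheaves in Lemma~\ref{cohM} in turn.

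The complex $C/(P\boxtimes\cO)$ lies in degrees $\geq-2\nu$, and its terms are sums of objects $P^i\boxtimes F^*\cO(-j)$ with $j>0$. Its direct image is therefore of kind (2). So the cofiber of $P\to\pr_*P^\natural[2\nu]$ has the stated form. Let $\cU^\natural$ be the underlying bundle of $P^\natural$. The same argument applies to the contribution $\pr_*F^*\cU^\natural[2\nu-1]$ of $\cH^2$.

The remaining contributions have the form
\begin{equation}\label{junk}
\pr_*\delta_a\Phi(\cU^\natural)[2\nu-i],\qquad i\geq2,
\end{equation}
with $\Phi$ homogeneous of degree $p$. For a complex of bundles in non-negative degrees, define $L\Phi$ by applying $\Phi$ to the associated cosimplicial bundle. It preserves quasi-isomorphisms of bounded complexes, since these are locally homotopy equivalences. So $\Phi(\cU^\natural)$ is $L\Phi$ of the underlying complex of $C[-2\nu]$. This contains $L\Phi(\cU^\bullet[-2\nu])\boxtimes\cO$. The quotient lies in degrees $\geq0$, and its terms are sums of bundles $\cV\boxtimes\cO(-j)$ with $j>0$. It contributes an object of kind (2) to \eqref{junk}.

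We compute $L\Phi(\cU^\bullet[-2\nu])$ in the stable range, as in \cite{DP61}. Let $\cV^\bullet$ and $U^\bullet$ be the cosimplicial objects associated with $\cU^\bullet[-\nu]$ and $k[-\nu]$. By the Eilenberg--Zilber theorem, our complex is the totalization of $\Phi(\cV^n\otimes U^m)$. Put $\Psi_j(\cV)=H^j(\Phi(\cV\otimes U^\bullet))$. Since $U^m=0$ for $m<\nu$, we have $\Psi_j=0$ for $j<\nu$. For the same reason, and by Eilenberg--Zilber again, the cross effect of $\Psi_j$ vanishes for $j<2\nu$. An additive homogeneous strict polynomial functor of degree $p$ is a direct sum of Frobenius twists.

Filtering by truncations in the index $m$, we find that $L\Phi(\cU^\bullet[-2\nu])[2\nu]$ is a successive extension of copies of $F^*\cU^\bullet[-j]$ with $j\geq0$, and of a complex of Tor-amplitude $\geq0$. So \eqref{junk} is built from objects of kind (2) and objects $\delta_{a'}(F^*\cU^\bullet)[-i']$ with $i'\geq2$. Each of the latter is an extension of two objects of kind (1), because $\delta_0(F^*\cU^\bullet)$ is the cofiber of $t\colon F^*\cU^\bullet\{1\}\to F^*\cU^\bullet$.
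\end{proof}

\section{Rees modules on a degeneration of Frobenius}\label{sec3}
In this section $S$ is a smooth projective variety of dimension $d$. Nilpotence is not assumed.

\subsection{The variety $Z$}
Let $S_1$ be the scheme $S$, with the $k$-structure for which $F\colon S_1\to S$ is $k$-linear. We deform the groupoid $S_1\times_SS_1$ to its normal cone. This is a finite analogue of Simpson's degeneration of the de Rham groupoid \cite{Sim97}.

\begin{construction}
Put $B=S_1\times\PP^1$, and let $z$ be the coordinate on $\PP^1$. Let $I$ be the ideal of the diagonal in $S_1\times_SS_1$. Define a groupoid $\Gamma\rightrightarrows B$ over $S\times\PP^1$ as follows. Over $\mathbb A^1$, put
\[
\cO_\Gamma=\sum_{n\geq0}z^{-n}I^n[z]\ \subset\ \cO_{S_1\times_SS_1}[z^{\pm1}].
\]
Over $\PP^1\setminus\{0\}$, take the constant groupoid $S_1\times_SS_1$.

Let $s_1,\dots,s_d$ be local coordinates on $S_1$, with dual vector fields $\partial_l$. Over $\mathbb A^1$, the groupoid $\Gamma$ is given by the action of $\alpha_p^d$ with infinitesimal generators $z\partial_l$. So $\Gamma$ is finite and flat over $B$, and $\mathcal S=[B/\Gamma]$ is a smooth algebraic stack, flat over $S\times\PP^1$. Its stabilizers are $\alpha_p^d$ where $z=0$ and trivial elsewhere.
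\end{construction}

The proof of the next lemma adapts the slicing argument of Kresch--Vistoli \cite{KV04}.

\begin{lemma}\label{Z}
There are a smooth projective variety $Z$ and a flat morphism $Z\to\mathcal S$ whose base change $\kappa\colon T=Z\times_{\mathcal S}B\to B$ has the following properties.
\begin{enumerate}
\item[(1)] The map $\cG\to R^0\kappa_*\kappa^*\cG$ is an isomorphism for every quasi-coherent sheaf $\cG$ on $B$.
\item[(2)] Every closed fiber of $\kappa$ contains a point at which $\kappa$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cV$ be the sum of $3d+3$ copies of the direct image of $\cO_B$ on $\mathcal S$, and let $r$ be its rank. Let $\widetilde\Pi\to B$ be the pullback of the bundle of lines in $\cV$. The $\Gamma$-invariant functions on $\widetilde\Pi$ contain all $p$-th powers. So they define a projective variety $\Pi$ of dimension $d+r$, and $\widetilde\Pi\to\Pi$ is a finite homeomorphism. The open subset $\Pi^\circ$ where $\Gamma$ acts freely is an open substack of $\PP(\cV)$. Hence it is smooth over $\mathcal S$ and over $k$.

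Over $z=0$, the stabilizer acts on the fiber of $\cV$ by $3d+3$ copies of the regular representation. A line with non-trivial stabilizer is killed by a non-zero element of $\operatorname{Lie}(\alpha_p^d)$. Each such element has rank at least $3d+3$. Thus $\Pi\setminus\Pi^\circ$ has codimension at least $2d+4$.

Embed $\Pi$ in a projective space, and let $Z$ be its intersection with $r-d-2$ general hypersurfaces of degree $d+2$. Then $Z$ has dimension $2d+2$, lies in $\Pi^\circ$, and is smooth by Bertini's theorem. Containing a given subvariety of positive dimension imposes at least $d+3$ conditions on such a hypersurface, while $\dim(S\times\PP^1)=d+1$. So each hypersurface lowers the dimension of every fiber over $S\times\PP^1$. Consequently $T$ is a relative complete intersection of relative dimension $d+1$ in $\widetilde\Pi\to B$. This gives flatness, and the Koszul resolution gives (1). In particular $Z$ is connected.

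At a given point of $\Pi^\circ$, it takes $r$ conditions for the equations to vanish and to have dependent differentials relative to $\mathcal S$. So $Z\to\mathcal S$ is smooth outside a subset of dimension at most $d$. This proves (2).
\end{proof}

Let $h\colon Z\to S$ be the projection. The map $(h,z)\colon Z\to S\times\PP^1$ is flat. Locally near $z=0$, the map $T\to Z$ is an $\alpha_p^d$-torsor. Write $\vartheta_l$ for its infinitesimal generators, which lift $z\partial_l$. Zariski locally we can choose $w_l\in\cO_T$ with $\vartheta_jw_l=\delta_{jl}$. Then $v_l=w_l^p$ and $y_l=s_l-zw_l$ are functions on $Z$. Regarding the $s_l$ also as coordinates on $S$, we obtain
\begin{equation}\label{coord}
h^*s_l=y_l^p+z^pv_l,\qquad h^*ds_l=z^pdv_l .
\end{equation}
For a Rees module $E$ on $S$, write $\nabla_l=\nabla_{\partial_l}$ and
\[
\overline E=h^*E/z^{2p}h^*E.
\]
This is a Rees module on $Z$, and the functor $E\mapsto\overline E$ is exact.

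\begin{proposition}\label{rho}
For Rees modules $E'$ and $E$ on $S$, there is a map
\[
\rho\colon\Hom(h^*E',\overline E)\longrightarrow\Hom(E',E),
\]
natural in $E'$, which sends the projection $h^*E\to\overline E$ to the identity of $E$.
\end{proposition}
\begin{proof}
By descent and Lemma~\ref{Z}(1), the sheaf-theoretic direct image of $\overline E$ on $S$ consists of the sections of $(\cO_{S_1}\otimes_{\cO_S}E)[z]/(z^{2p})$ killed by all $z\partial_l$. For $i<2p-1$, the coefficient of $z^i$ in such a section is killed by all $\partial_l$, and so lies in $E$. A morphism $a\colon h^*E'\to\overline E$ therefore satisfies
\[
a(1\otimes e)\equiv\sum_{i<2p-1}z^i\otimes a_i(e)\pmod{z^{2p-1}}
\]
for unique graded $\cO_S[t]$-linear maps $a_i\colon E'\to E$. Put $\rho(a)=a_0$. We must show that $a_0$ commutes with $\nabla$.

Let $s\in S$ be a closed point. By Lemma~\ref{Z}(2), there is a point $y\in Z$ over $(s,0)$ at which $T_0=\{z=0\}\subset T$ is smooth. Then $Z_0=\{z=0\}\subset Z$ is smooth at $y$. Since $T_0$ is given over $Z_0$ by the equations $w_l^p=v_l$, the forms $dz,dv_1,\dots,dv_d$ are linearly independent at $y$. Choose a vector field $\xi$ near $y$ with $\xi z=0$ and $\xi v_j=\delta_{jl}$. By \eqref{coord}, and since $2p-1\geq p+1$, we have
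\[
\nabla_\xi a(1\otimes e)\equiv z^p\otimes\nabla_la_0(e),\qquad
a(\nabla_\xi(1\otimes e))\equiv z^p\otimes a_0(\nabla_le)\pmod{z^{p+1}}.
\]
So $(\nabla_la_0-a_0\nabla_l)e$ vanishes in $\cO_{Z_0,y}\otimes E$. As $\cO_{Z_0,y}$ is faithfully flat over $\cO_{S,s}$, it vanishes in the stalk $E_s$.
\end{proof}

Next we show that $\overline E$ is close to a Frobenius pullback.

\begin{lemma}\label{U}
Let $E$ be a normalized Rees module on $S$ without $t$-torsion, and suppose that $\Fil^{m+1}E=0$. There is a filtered quasi-coherent sheaf $\cU=\Fil^0\cU\supset\dots\supset\Fil^{m+1}\cU=0$ on $Z$, and an isomorphism of connections $F^*\cU\simeq\overline E_\infty$ under which
\[
F^*\Fil^{a+1}\cU\subset\Fil^{a+1}\overline E\subset F^*\Fil^a\cU .
\]
These are functorial in $E$, and each $\Fil^a\cU$ is an exact functor of $E$.
\end{lemma}
\begin{proof}
Regard $E_\infty$ as a connection on $S_1$. Modulo $z^2$, the map $\Gamma\to S_1\times S_1$ factors through the first infinitesimal neighborhood of the diagonal. So $\nabla$ defines an action of $\Gamma$ on $E_\infty[z]/(z^2)$. Its infinitesimal generators are the operators $z\nabla_l$; their products vanish, which gives the cocycle condition. By Griffiths transversality, the subsheaves $\Fil^{a+1}E\oplus z\Fil^aE$ are stable. Pull back to $T$ and descend to $Z$. This defines $\cU$ and $\Fil^a\cU$.

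The Frobenius of $Z$ factors as $Z\xrightarrow{\varphi}T\to Z$, where $\varphi^*f=f^p$. The composite of $\varphi$ with $T\to S_1=S$ is $h$. Hence
\[
F^*\cU=\varphi^*\kappa^*\bigl(E_\infty[z]/(z^2)\bigr)=h^*E_\infty/z^{2p}h^*E_\infty .
\]
Here $F^*\Fil^a\cU$ is the image of $h^*\Fil^{a+1}E+z^ph^*\Fil^aE$, which gives the two inclusions. The sheaf $\cU$ is generated by the invariant sections $e-z\sum_lw_l\nabla_le$. Their images $e-z^p\sum_lv_l\nabla_le$ are horizontal modulo $z^{2p}$ by \eqref{coord}. So the two connections agree.
\end{proof}

\subsection{Reducing the filtration to two steps}
The differential $d_1\alpha=\omega$ of $B\alpha_p$ has a useful consequence: the Frobenius pullback of $\alpha$ lies in $\Fil^1$ of de Rham cohomology. We use one copy of this phenomenon for each step of a filtration. For a complex $C$ on a smooth projective variety, let $D(C)\in\DF(k)$ be the Hodge-filtered de Rham cohomology of $F^*C$.

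\begin{lemma}\label{gadget}
Let $m\geq1$. There are a smooth projective variety $A$, bounded complexes of bundles $0=C_{-1}\subset C_0\subset\dots\subset C_m$ with locally free quotients, and line bundles $\mathcal L_0,\dots,\mathcal L_m$ with the following properties.
\begin{enumerate}
\item[(1)] The complex $\gr D(C_a)$ lies in degrees $\geq0$, and its $H^0$ is one-dimensional. The module $H^0D(C_a)$ is free on a generator $\gamma_a$ of degree $a$, and $\gamma_{a-1}$ maps to $t\gamma_a$.
\item[(2)] For $a\geq1$, the complex $D(C_a/C_{a-1})$ lies in degrees $\geq0$, and its $H^0$ is $\delta_ak$, generated by $\gamma_a$.
\item[(3)] There is a termwise surjective $\cO_A$-linear quasi-isomorphism $F^*C_a\to\mathcal L_a[a]$ which vanishes on $F^*C_{a-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a prime $\ell>p$, and apply Theorem~\ref{abm} to $\alpha_p\rtimes\mu_\ell$ with $e=3$. We get a smooth projective variety $A_1$ with a $\mu_\ell$-torsor. In total degree at most $1$, the Hodge cohomology of this torsor is that of $B\alpha_p$. It has a basis consisting of $1$, the class $\alpha$ and a global $1$-form, of distinct weights $0$, $1$ and $p$ modulo $\ell$.

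Let $\chi$ be the line bundle of functions of weight $1$, and let $0\to\chi\to\mathcal E\to\cO\to0$ be the extension with class $\alpha$. Let $C=[\mathcal E\to\cO]$, in degrees $-1$ and $0$. Then $C\simeq\chi[1]$, and the inclusion $\cO\subset C$ represents $\alpha$. The map $H^1(\chi)\to H^1_{\dR}(F^*\chi)$ is injective by the conjugate spectral sequence. The list of weights now shows that
\[
D(\cO)=k[t]\oplus D',\qquad D(C)=k[t]\{-1\}\oplus D'',
\]
where $D'$ and $D''$ have Tor-amplitude $\geq2$ and $\geq1$ over $k[t]$. It also shows that $H^0D(\cO)\to H^0D(C)$ sends $1$ to $t$ times a generator. Hence $D(C/\cO)$ lies in degrees $\geq0$, with $H^0=\delta_1k$.

Since $H^1(F^*\chi)=0$, there is a retraction $F^*\mathcal E\to F^*\chi$. It defines a quasi-isomorphism $F^*C\to F^*\chi[1]$ which vanishes on $\cO$. Now put
\[
A=A_1^m,\qquad C_a=C^{\boxtimes a}\boxtimes\cO^{\boxtimes(m-a)},\qquad\mathcal L_a=(F^*\chi)^{\boxtimes a}\boxtimes\cO^{\boxtimes(m-a)}.
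\]
The assertions follow from the K\"unneth formula.
\end{proof}

\begin{proposition}\label{Q}
Let $E$ be a normalized coherent Rees module on $S$. There are a smooth projective variety $A$ and a bounded complex $Q$ of elementary bundles on $Z\times A$, with underlying complex $\cU_Q$, such that
\[
q_*Q\in\DF^{\geq0},\qquad q_*F^*\cU_Q\in\DF^{\geq0},\qquad\cH^0(q_*Q)\simeq\overline E.
\]
Here $q\colon Z\times A\to Z$ is the projection.
\end{proposition}
\begin{proof}
Choose $m\geq 1$ with $\Fil^{m+1}E=0$, and take $A$ from Lemma~\ref{gadget}.

\emph{Step 1.} We first treat modules $E$ without $t$-torsion, allowing them to be quasi-coherent. Take $\cU$ from Lemma~\ref{U}. Let $R$ be the Rees module of the filtration $F^*\Fil^\bullet\cU$, and put $\cG^a=F^*\Fil^a\cU/\Fil^{a+1}\overline E$. By that lemma, $\cG^a$ is a quotient of $F^*\gr^a\cU$, and there is an exact sequence
\begin{equation}\label{seq1}
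0\to\overline E\to R\{-1\}\to\bigoplus_{a=0}^m\delta_{a+1}\cG^a\to0.
\end{equation}
On $Z\times A$, define complexes
\[
\cU'=\sum_a\Fil^a\cU\boxtimes C_a\subset\cU\boxtimes C_m,\qquad\cG'=\bigoplus_a\cG^a\boxtimes\mathcal L_a[a].
\]
The complex $\cU'$ surjects onto $\bigoplus_a\gr^a\cU\boxtimes(C_a/C_{a-1})$. So Lemma~\ref{gadget}(3) gives a termwise surjection $F^*\cU'\to\cG'$. Let $\cN'$ be its kernel. Then $E'=(\cN'\subset F^*\cU')$ is a complex of elementary modules, depends exactly on $E$, and fits into an exact sequence
\begin{equation}\label{seq2}
0\to E'\to F^*\cU'\{-1\}\to\delta_1\cG'\to0.
\end{equation}

The partial sums filter $\cU'$ with quotients $\Fil^a\cU\boxtimes(C_a/C_{a-1})$. By Lemma~\ref{gadget}, $q_*F^*\cU'$ lies in $\DF^{\geq0}$. The classes $\gamma_a$ define a map $R\to\cH^0(q_*F^*\cU')$. The module $R$ has a matching filtration with quotients $F^*\cU$ and $\delta_a(F^*\Fil^a\cU)$ for $a\geq1$. On each quotient the map is an isomorphism onto the corresponding $\cH^0$. Hence
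\begin{equation}\label{H0}
\cH^0(q_*F^*\cU')=R.
\end{equation}
Parts (1) and (3) of Lemma~\ref{gadget} show that $q_*\delta_1\cG'$ lies in $\DF^{\geq0}$, with $\cH^0=\bigoplus_a\delta_{a+1}\cG^a$. They also show that the surjection in \eqref{seq2} induces the surjection in \eqref{seq1} on $\cH^0$. Consequently
\begin{equation}\label{H1}
q_*E'\in\DF^{\geq0},\qquad\cH^0(q_*E')=\overline E,\qquad\cH^1(q_*E')\hookrightarrow\cH^1(q_*F^*\cU')\{-1\}.
\end{equation}

\emph{Step 2.} Now let $E$ be as in the statement. There is an exact sequence $0\to E_1\to E_0\to E\to0$ in which $E_0$ and $E_1$ are as in Step 1. Indeed, start with the $\mathcal D_S$-module induced from the graded sheaf $\bigoplus_{j=1}^m\Fil^jE$. It has no $t$-torsion. Enlarge its filtration steps in degrees $\leq1$ to the whole underlying connection, and call the result $E_0$.

Put $Q_0=E_0'/E_1'$. Locally, the terms of $\cU'$ and $\cN'$ are finite sums of pullbacks of the sheaves $\Fil^a\cU$, $F^*\Fil^a\cU$ and $\Fil^a\overline E$. Since $E$ is coherent, it follows that $Q_0$ is a bounded complex of coherent elementary modules.

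The proof of \eqref{H0} applies to $\cU_0'/\cU_1'$, whose filtration has quotients $(\Fil^a\cU_0/\Fil^a\cU_1)\boxtimes(C_a/C_{a-1})$. It shows that $q_*F^*(\cU_0'/\cU_1')$ lies in $\DF^{\geq0}$, with $\cH^0=R_0/R_1$. Hence $\cH^1(q_*F^*\cU_1')\to\cH^1(q_*F^*\cU_0')$ is injective. By \eqref{H1}, so is $\cH^1(q_*E_1')\to\cH^1(q_*E_0')$. The long exact sequence now gives $q_*Q_0\in\DF^{\geq0}$ and $\cH^0(q_*Q_0)=\overline E_0/\overline E_1=\overline E$. Finally, let $Q$ be a resolution of $Q_0$ as in Lemma~\ref{resolve}.
\end{proof}

\section{Smooth projective families with prescribed cohomology}\label{sec4}

\subsection{A uniform bound on amplitude}
The point of the next lemma is that $b$ does not depend on $W$.

\begin{lemma}\label{bound}
Let $E$ be a normalized nilpotent coherent Rees module on $S$, and let $c\geq0$. There is an integer $b=b(E,c)$ with the following property. Let $g\colon W\to S$ be any morphism from a smooth variety, and let $Q\in\mathsf D^b(\El(W))$ have cohomology in degrees $\geq-c$. Then every map $x\colon g^*E\to Q$ in $\DF(W)$ factors through a morphism $P\to Q$ of $\mathsf D^b(\El(W))$ with $P$ of amplitude $b$.
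\end{lemma}
\begin{proof}
The property of $E$ asserted for all $c$ is stable under extensions. To see this, let $0\to E'\to E\to E''\to0$ be exact. Factor the restriction of $x$ to $g^*E'$ through $P'\to Q$. Then $x$ induces a map $g^*E''\to\cofib(P'\to Q)$, whose target has a lower bound depending only on $E'$ and $c$. Factor this map through $P''$. Then $x$ lifts to the fiber product of $Q$ and $P''$ over $\cofib(P'\to Q)$, which is an extension of $P''$ by $P'$.

By $(*)$, it remains to treat $F^*\cG$ and $\delta_a\cG$. Note that $g^*\cG$ has Tor-amplitude in $[-d,0]$. Write $Q=(\cN\to F^*\cU)$.

For $E=F^*\cG$, formula \eqref{adj1} identifies $x$ with a map $g^*\cG\to\cU\otimes F_*\Omega_W^\bullet$. By the Cartier isomorphism, the cohomology sheaves of $F_*\Omega^\bullet_W$ are locally free. So $\cU\otimes\tau_{>c}F_*\Omega_W^\bullet$ lies in degrees $\geq1$, and $x$ lifts to $\cU\otimes\tau_{\leq c}F_*\Omega_W^\bullet$. This lift is a map
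\[
\cV=g^*\cG\otimes(\tau_{\leq c}F_*\Omega_W^\bullet)^\vee\longrightarrow\cU.
\]
Thus $x$ factors through $P=(0\to F^*\cV)$, which has amplitude $c+d$.

For $E=\delta_a\cG$, use \eqref{adj2}. The only non-zero graded pieces of $Q$ are $\gr^1Q=\cN$ and $\gr^0Q=\cofib(\cN\to F^*\cU)$. So the functor $Q\mapsto\RHom(g^*E,Q)$ on $\mathsf D^b(\El(W))$ is a successive extension of three functors of the form $\RHom_\cO(\cV,\cN)$ or $\RHom_\cO(\cV,F^*\cU)$. Here $\cV=g^*\cG\otimes(\Omega_W^i)^\vee[j]$, with $i$ and $j$ determined by $a$. These functors are corepresented by $(\cV\to F^*F_!\cV)$ and $(0\to F^*F_!\cV)$, respectively. By the Yoneda lemma, the extension is corepresented by an object $P$ whose amplitude is bounded in terms of $a$ and $d$.
\end{proof}

\subsection{Moving the non-smooth locus to high codimension}
\begin{proposition}\label{Y}
Let $h_1\colon Z_1\to S$ be a morphism of smooth projective varieties, and let $N\geq1$. There are a smooth variety $Y$, a smooth morphism $\varpi\colon Y\to Z_1$ with a section $i$, and a morphism $g\colon Y\to S$ with the following properties.
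\begin{enumerate}
\item[(1)] Let $I$ be the ideal of $i(Z_1)$. Then $g$ and $h_1\varpi$ agree modulo the Frobenius power $I^{[p]}$.
\item[(2)] There is a flat morphism $Y\to\mathbb A^N$ such that $Y^\circ=Y\times_{\mathbb A^N}(\mathbb A^N\setminus0)$, viewed over $S$ through $g$, is the complement of a divisor in a smooth projective $S$-scheme $\overline Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $D_0=S\times S\times\mathbb A^1$, with projections $p_1,p_2$ to $S$ and coordinate $x$ on $\mathbb A^1$. Let $\Delta_0$ be the diagonal times $\mathbb A^1$. Inductively, let $D_{j+1}$ be the blow-up of $D_j$ along $\Delta_j\cap\{x=0\}$, and let $\Delta_{j+1}\simeq S\times\mathbb A^1$ be the strict transform of $\Delta_j$. Put $D=D_p$, and let $\sigma\colon S\to D$ be the inclusion of $\Delta_p\cap\{x=0\}$.

Each center maps isomorphically to $S$ under both projections. So $p_1,p_2\colon D\to S$ are smooth. The fibers of $p_1$ are integral and $x$ is non-constant on them, so $(p_1,x)\colon D\to S\times\mathbb A^1$ is flat. Near $\sigma(S)$, the subvariety $\Delta_p$ is defined by the regular functions $(p_2^*s_l-p_1^*s_l)/x^p$. Hence $p_1$ and $p_2$ agree modulo $x^p$ there. The scaling action of $\mathbb G_m$ on $\mathbb A^1$ lifts to $D$.

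Form the chain
\[
Y=Z_1\times_{h_1,S,p_1}D\times_{p_2,S,p_1}D\times\dots\times_{p_2,S,p_1}D
\]
with $N$ copies of $D$. Let $\varpi$ be the first projection, let $i=(\mathrm{id},\sigma h_1,\dots,\sigma h_1)$, and let $g$ be $p_2$ on the last factor. The functions $x_1,\dots,x_N$ from the $N$ factors lie in $I$, which gives (1). They define a flat projective morphism $Y\to\mathbb A^N$.

Where $x_j\neq0$, the $j$-th factor is $S\times S\times\mathbb G_m$, and the chain breaks into a product. There $g$ is the projection to the last part of the chain, followed by a composite of base changes of $p_2$. So $g$ is smooth on $Y^\circ$.

The diagonal action of $\mathbb G_m$ on $Y$ preserves $g$, and the exceptional divisors give a linearized line bundle which is ample relative to $\mathbb A^N$. Hence $Y^\circ/\mathbb G_m$ is projective over $\PP^{N-1}$, and it is smooth over $S$. Let $\overline Y$ be the $\PP^1$-bundle compactifying the $\mathbb G_m$-torsor $Y^\circ\to Y^\circ/\mathbb G_m$.
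\end{proof}

\subsection{Completion of the proof}\label{proofmain}
\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{katz} shows that (2) implies (1). For the converse, suppose first that $k$ is algebraically closed. After a twist, we may assume that $E$ is normalized.

\medskip\noindent\emph{Step 1: a class on $Y$.}
Take $Z$ from Lemma~\ref{Z}, and $A$ and $Q$ from Proposition~\ref{Q}. Put $Z_1=Z\times A$ and $h_1=hq$. The projection $h^*E\to\overline E=\cH^0(q_*Q)$ is adjoint to a map $x\colon h_1^*E\to Q$. Choose $c\geq0$ such that $Q$ lies in degrees $\geq-c$, and choose $b\geq\max(c,b(E,c))$. Only now do we apply Proposition~\ref{Y}, with
\[
N=b+3 .
\]
Put $\widehat Q=\varpi^*Q\otimes F^*(\cO_Y/I)$. It is a complex of coherent elementary modules in degrees $\geq-c$. The maps $g$ and $h_1\varpi$ agree modulo $I^{[p]}$, and $d(I^{[p]})\subset I^{[p]}\Omega^1_Y$. So the two pullback functors on Rees modules agree after tensoring with $F^*(\cO_Y/I)=\cO_Y/I^{[p]}$. We obtain
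\[
\widehat x\colon g^*E\to g^*E\otimes F^*(\cO_Y/I)\simeq\varpi^*h_1^*E\otimes F^*(\cO_Y/I)\xrightarrow{\ \varpi^*x\ }\widehat Q.
\]
By Lemmas~\ref{bound} and~\ref{resolve}, $\widehat x$ is the composite of a map $x_P\colon g^*E\to P$ and a chain map $P\to\widehat Q$, where $P$ is a complex of elementary bundles in degrees $[-b-1,b]$. The termwise restriction of $\widehat Q$ along $i$ is $Q$. So we get a chain map $i^*P\to Q$ whose composite with $i^*x_P$ is $x$.

\medskip\noindent\emph{Step 2: a map to a geometric module.}
Let $j\colon Y^\circ\to\overline Y$ be the inclusion, which is affine, and let $\bar g\colon\overline Y\to S$ be the projection. The complex $j_*(P|_{Y^\circ})$ is a filtered union of complexes of coherent elementary modules extending $P|_{Y^\circ}$. By $(*)$, \eqref{adj1} and \eqref{adj2}, the functor $\Hom(\bar g^*E,-)$ commutes with this union. So $x_P|_{Y^\circ}$ extends to a map from $\bar g^*E$ to one of these complexes. Resolve that complex by Lemma~\ref{resolve}. We obtain a bounded complex $\overline P$ of elementary bundles on $\overline Y$, a map $\bar x\colon\bar g^*E\to\overline P$, and a chain map $\overline P|_{Y^\circ}\to P|_{Y^\circ}$ carrying $\bar x$ to $x_P$.

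Choose $\nu$ such that $P$, $\overline P$ and $Q$ lie in degrees $[-\nu,\nu]$. Apply Proposition~\ref{geometric} to $\overline P^\natural$ on $\overline Y\times\PP$, and let $L$ be the resulting line bundle. Extend $L|_{Y^\circ\times\PP}$ to the smooth variety $Y\times\PP$, and restrict the extension to $Z_1\times\PP$. We use these choices in Construction~\ref{K}. Put
\[
H=\tau_{\leq0}\,\bar g_*K(\overline P).
\]
Then $\cH^0(H)$ is geometric. The composite $\iota\bar x$ is adjoint to a map $u\colon E\to H$.

\medskip\noindent\emph{Step 3: a retraction.}
Restrict the counit $\bar g^*H\to K(\overline P)$ to $Y^\circ$, and compose it with the map to $K(P)|_{Y^\circ}$. We claim that the result extends uniquely to a map
\[
a\colon g^*H\longrightarrow K(P)
\]
on $Y$. By Proposition~\ref{cofiber}, $K(P)$ has Tor-amplitude $\geq-b-1$. The complement of $Y^\circ$ is cut out by a regular sequence of length $N$. So the local cohomology of $K(P)$ along it lies in degrees $\geq N-b-1=2$. Hence maps to $K(P)$ from any object of $\DF^{\leq0}(Y)$ correspond bijectively to maps on $Y^\circ$. This proves the claim. Applied to $g^*E$, it also shows that $a\circ g^*u=\iota x_P$.

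Pull $a$ back along $i$, and compose with $K(i^*P)\to K(Q)$. By adjunction along $q$, we obtain $h^*H\to q_*K(Q)$. Propositions~\ref{cofiber} and~\ref{Q} show that the cofiber of $q_*Q\to q_*K(Q)$ lies in $\DF^{\geq1}$. Therefore $\cH^0(q_*K(Q))=\overline E$, and taking $\cH^0$ gives
\[
a'\colon h^*\cH^0(H)\longrightarrow\overline E .
\]
By the last sentence of Step 1, $a'\circ h^*\cH^0(u)$ is the projection $h^*E\to\overline E$. Proposition~\ref{rho} now gives $\rho(a')\circ\cH^0(u)=\mathrm{id}_E$. So $E$ is a direct summand of $\cH^0(H)$, and $E$ is geometric.

\medskip
Finally, let $k$ be any perfect field. The family and the two maps constructed over $\bar k$ are defined over a finite extension $k'$, which is separable. The composite $X\to S_{k'}\to S$ is smooth and projective. A twist of $E\otimes_kk'$ is a summand of $\cH^n(X/S)$, and $E$ is a summand of $E\otimes_kk'$.
\end{proof}

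\begin{proof}[Proof of Corollary~\ref{cor}]
For (1), apply Theorem~\ref{main} to $\bigoplus_j\Fil^jV$ and set $t=1$.

For (2), the module $E$ is nilpotent because $E_\infty=0$. So a twist of $E$ is a summand of some $H=\cH^n(X/S)$. The spectral sequence \eqref{ss} comes from the exact couple given by multiplication by $t$ on $f_*\cO$. Hence the image of $d_r$ in total degree $n$ is the graded Higgs sheaf
\[
\bigl(\ker(t^r|_H)+tH\bigr)\big/\bigl(\ker(t^{r-1}|_H)+tH\bigr).
\]
This is an additive functor of $H$, and its value on $E$ is $E/tE$. For the last assertions, take $E$ to be the given Higgs sheaf, or the cokernel of $t^r\colon F^*\cG\{r\}\to F^*\cG$.
\end{proof}

\end{document}
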